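\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\sref[1]{\S\ref{#1}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\diag{diag}

\title{Unique Continuation and the Inverse Problem for the Wave Equation\\ in Rough Layered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acoustic waves are sent and recorded in an arbitrarily small open set for a time $2T$. We prove that this record determines the wave speed and the density at all points within travel time $T$, in any dimension, for media that are analytic along a family of layers and merely Riemann integrable across them. The layers may be curved and unknown. The depth profile may be nowhere differentiable, or may jump on a dense set with infinite total variation. Anisotropic media are determined up to a change of variables. The main step is a Holmgren theorem with one rough variable, which gives the sharp unique continuation property that scattering control takes as a hypothesis. For constant density and full exterior data, a measurable profile suffices for uniqueness in finite time, among all bounded measurable speeds.
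\end{abstract}

\section{Introduction}

Suppose an acoustic medium in $\RR^n$, $n\ge2$, is probed for a finite time by waves that are sent and recorded in an open set $O$. The inverse problem asks for the wave speed, and if possible the density, wherever the waves have had time to go and return. For smooth media it was solved by the boundary control method of Belishev and Kurylev~\cite{B87,BK}, together with Tataru's unique continuation theorem~\cite{Tataru}.

Caday, de Hoop, Katsnelson and Uhlmann~\cite{SC} introduced scattering control in order to treat non-smooth speeds. Their exact theory is set up for any bounded measurable speed with a sharp unique continuation property, and they leave open which speeds have it. In the sequel~\cite{SC2} they recover piecewise smooth speeds. The property is known for piecewise smooth media~\cite{SU,KK} and for Lipschitz metrics (see Honda and Lu~\cite{HL}). In all these cases the medium is at least Lipschitz between isolated interfaces. In one dimension, by contrast, Krein's theory of strings requires no regularity at all~\cite{DM}.

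We carry this one-dimensional freedom into higher dimensions. For layered media we prove sharp unique continuation (Theorem~\ref{t:uc}) and uniqueness in optimal time from local data (Corollary~\ref{c:main}). We assume no modulus of continuity across the layers and no bound on the number or total strength of the interfaces. The density and the anisotropy may be as rough as the speed. For general coefficients of comparable roughness, unique continuation is false~\cite{Miller}, and so is uniqueness in the static inverse problem~\cite{OAI,CJLT}.

Analyticity in the lateral variables has been used before. Romanov~\cite{Romanov} used it to prove local solvability of hyperbolic inverse problems near a flat boundary. Weak lateral variation is treated in~\cite{BKZ}, and piecewise analytic elastic media in~\cite{dHNZ}. We do not settle whether finite-time data determine \emph{every} bounded measurable speed; the remaining questions are listed in~\sref{s:open}.

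We first describe the media and the method informally. Section~\ref{s:uc} proves unique continuation, and Section~\ref{s:inverse} solves the inverse problem. Section~\ref{s:sc} returns to the constant-density equation of~\cite{SC}.

\subsection{Motivation}

Sedimentary rock varies slowly along its beds and erratically across them, on many scales. A model with finitely many interfaces imposes a smallest scale. It is more natural to allow
\[
c=c(y,z),\qquad y\in\RR^{n-1},\ z\in\RR,
\]
with $c$ regular in $y$ and nearly arbitrary in $z$, where $(y,z)$ are curvilinear coordinates that are themselves unknown. A global example is an Earth model $c=\sum_{\ell\le L}\sum_k c_{\ell k}(r)Y_{\ell k}$ with finitely many spherical harmonics and Riemann integrable radial coefficients. Such a medium need have no geometric optics, and its multiple reflections cannot be enumerated.

\subsection{One rough variable}

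The Cauchy--Kovalevskaya theorem tolerates roughness in the evolution variable, and this classically gives uniqueness across a layer $z=\text{const}$; see~\cite{Treves}. Continuation at the true wave speed requires uniqueness across \emph{every} timelike surface, including those that cut through the layers. The known theorems for partially analytic coefficients~\cite{Tataru,RZ} differentiate the coefficients in the remaining variables, so they do not apply.

Instead, conjugate the wave operator by $e^{\lambda\phi}$ and drop the derivatives in $t$ and $y$. What remains is an ordinary differential operator in $z$. If the level sets of $\phi$ are noncharacteristic, its two exponents are nonzero multiples of $\lambda$. Along a suitable \emph{complex} ray of $\lambda$, neither is imaginary, and the operator is invertible with elliptic bounds. Such bounds survive any perturbation that is small in $L^\infty$, however rough. Analyticity then lets us restore the dropped derivatives with an exponentially small error.

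A second difficulty appears in the inverse problem. Shortest paths in a rough medium can merge, so travel times from $O$ need not distinguish interior points. We show that the sets of points which the data cannot distinguish are equidistant from one another, and that this forces them to be single points.

\section{Unique continuation in layered media}\label{s:uc}

We fix notation in~\sref{s:setup} and state the continuation theorems in~\sref{s:diamonds}. Their proofs follow in~\sref{s:uc-proofs}.

\subsection{Setup}\label{s:setup}

\subsubsection{Media and travel time}

A \emph{medium} is a pair $(m,\sigma)$ of bounded measurable coefficients on $\RR^n$, where $m$ is scalar, $\sigma$ is a real symmetric matrix, and both are bounded below by positive constants. A \emph{solution} is an $H^1_{\rm loc}$ weak solution of
\begin{equation}\label{e:wave}
m\,\partial_t^2u=\nabla\cdot(\sigma\nabla u).
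\end{equation}
The medium is \emph{isotropic} if $\sigma$ is scalar. Its density is then $1/\sigma$ and its wave speed is $c=\sqrt{\sigma/m}$. The equation of~\cite{SC} is the case $m=c^{-2}$, $\sigma=I$.

Call a Lipschitz function $\theta$ \emph{admissible} if $\sigma\nabla\theta\cdot\nabla\theta\le m$ almost everywhere. The \emph{travel time} is
\[
d(x,x')=\sup\{\theta(x)-\theta(x') : \theta\text{ admissible}\}.
\]
It is comparable to Euclidean distance, $d(\cdot,x')$ is admissible, and any two points are joined by a shortest path~\cite{Stollmann}. Let $A=-m^{-1}\nabla\cdot\sigma\nabla$, which is self-adjoint on $L^2(m\,dx)$, and let $W(t)=\cos(t\sqrt A)$. Finite speed of propagation holds in every medium~\cite{Sikora}: $W(t)f$ is supported within travel time $|t|$ of $\supp f$.

A bi-Lipschitz map $\Psi$ pushes $(m,\sigma)$ forward to the medium $(m',\sigma')$ given by
\[
m'\circ\Psi=\frac{m}{|\det D\Psi|},\qquad \sigma'\circ\Psi=\frac{D\Psi\,\sigma\,D\Psi^{\mathsf T}}{|\det D\Psi|}.
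\]
This preserves solutions and admissible functions. In a chart we always work with the pushed-forward coefficients, and keep the names $m,\sigma$.

\subsubsection{Layers}

\begin{defn}
A \emph{layer chart} is a bi-Lipschitz map from an open set onto $Y\times I$, with $Y\subset\RR^{n-1}$ a ball and $I$ an interval, in which $m(y,z)$ and $\sigma(y,z)$ are Lipschitz in $y$, uniformly in $z$. The chart is
\begin{itemize}
\item \emph{analytic} if $m,\sigma$ extend holomorphically in $y$ to a complex neighborhood of $\overline Y$, with the neighborhood and the bounds independent of $z$;
\item \emph{Riemann integrable} if, for almost every $z$, the coefficients are continuous at every point of the leaf $Y\times\{z\}$.
\end{itemize}
A medium is \emph{layered} if Riemann integrable layer charts cover $\RR^n\setminus S$, where $S$ is a closed set of zero $(n-1)$-dimensional Hausdorff measure. It is \emph{analytically layered} if these charts can also be taken analytic.
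\end{defn}

By Lebesgue's criterion, the second condition says that the coefficients are Riemann integrable in $z$ for each $y$. The set $S$ allows for edges, junctions of interfaces, and the center of a ball.

\subsection{Continuation to the light diamond}\label{s:diamonds}

As in~\cite{SC}, the \emph{light diamond} is $D(x_0,T)=\{(t,x): d(x,x_0)+|t|<T\}$.

\begin{defn}
A medium has the \emph{diamond property} if, for all $x_0$ and $T$, every solution on $D(x_0,T)$ that vanishes near $(-T,T)\times\{x_0\}$ is zero.
\end{defn}

\begin{theorem}\label{t:uc}
Every analytically layered medium has the diamond property.
\end{theorem}

\begin{remark}
Analyticity along the layers cannot be replaced by smoothness. Miller~\cite{Miller} constructed a nonzero time-independent solution in $\RR^3$ that vanishes on a half-space. His $\sigma$ is the sum of a $C^\infty$ matrix and a H\"older continuous matrix depending only on $z$.
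\end{remark}

Without Riemann integrability we still obtain continuation at a positive speed.

\begin{theorem}\label{t:measurable}
Suppose analytic layer charts cover $\RR^n$. For every ball $B$ and $x_0\in B$ there is a $T_0$ such that every solution on $\RR^{1+n}$ vanishing near $(-T_0,T_0)\times\{x_0\}$ vanishes near $\{0\}\times B$.
\end{theorem}

Both theorems come from a local statement. A covector $N=(N_t,N_x)\ne0$ is an \emph{exterior normal} to $\supp u$ at $p_0\in\supp u$ if $N\cdot(p-p_0)\le C|p-p_0|^2$ for some $C$ and all $p\in\supp u$ near $p_0$.

\begin{proposition}\label{p:holmgren}
In an analytic layer chart, let $N$ be an exterior normal at $(t,x)$ to the support of a local solution.
\begin{enumerate}
\item[(a)] We have $|N_x|\le K|N_t|$, where $K$ depends only on the upper and lower bounds of $m,\sigma$ in the chart.
\item[(b)] Let $m,\sigma$ be continuous at $x_1$, and let $\eps>0$. If $x$ lies in a neighborhood of $x_1$ that depends only on $\eps$ and the medium, then $\sigma(x_1)N_x\cdot N_x\le(1+\eps)^2m(x_1)N_t^2$.
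\end{enumerate}
\end{proposition}

\subsection{Proofs}\label{s:uc-proofs}

Write $p=(X,z)$ with $X=(t,y)$, and let $e=dz$. With $a=\diag(-m,\sigma)$, equation~\eqref{e:wave} reads $\partial\cdot(a\,\partial u)=0$. For $0<h\le1$, let $H^1_h$ be $H^1(\RR)$ with squared norm $\|v\|_{L^2}^2+\|hv'\|_{L^2}^2$, and let $H^{-1}_h$ be its dual. Given a bounded measurable complex matrix $b(z)$ and covector $\zeta(z)$, define
\[
L_h(b,\zeta)=(\zeta+he\,\partial_z)\cdot b\,(\zeta+he\,\partial_z)\colon H^1_h\to H^{-1}_h .
\]
Call $(b,\zeta)$ \emph{elliptic} if $L_h(b,\zeta)$ has an inverse bounded uniformly in $h$. The operator depends continuously on $(b,\zeta)\in L^\infty$, uniformly in $h$. Ellipticity is therefore an open condition in $L^\infty$. The size of the permitted perturbation depends only on the bounds for $b$, $\zeta$ and the inverse.

The following lemma contains the main argument. The use of a good complex ray is modeled on Agmon's rays of minimal growth~\cite{Agmon}. Truncating a series at order $1/h$ is the usual device of analytic symbol calculus~\cite{Sj}, and the last step is as in~\cite{Tataru}.

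\begin{lemma}\label{l:ray}
Let $u$ be a solution near $p_0=(X_0,z_0)$ in an analytic layer chart, and let $N\neq0$ be real. Suppose $b(z)=a(X_0,z)$ for $z$ near $z_0$, and $(b,\omega N)$ is elliptic for some $\omega\in\CC$ with $|\omega|=1$ and $\re\omega>0$. Then $N$ is not an exterior normal to $\supp u$ at $p_0$.
\end{lemma}

\begin{proof}
Suppose it is, and take $p_0=0$. With $\phi(p)=N\cdot p-(C+1)\,p\cdot p$, we have $\phi\le-|p|^2$ on $\supp u$ near $0$. For small $r$, and $X$ in the complex polydisc of radius $2r$, put
\[
(\tilde a,\zeta)(X,z)=\begin{cases}\big(a(X,z),\ \omega\,\partial\phi(X,z)\big),&|z|<r,\\ \big(b(z),\ \omega N\big),&|z|\ge r.\end{cases}
\]
This pair is within $O(r)$ of $(b,\omega N)$. Fix $r$ so small that $L(X)=L_h(\tilde a(X,\cdot),\zeta(X,\cdot))$ has an inverse bounded uniformly in $X$ and $h$. The inverse is holomorphic in $X$. Write
\[
P_h=(\zeta+h\partial)\cdot\tilde a\,(\zeta+h\partial)=L+R .
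\]
For real $X$ and $|z|<r$ we have $P_h=h^2e^{-\omega\phi/h}(\partial\cdot a\,\partial)e^{\omega\phi/h}$.

\paragraph{An approximate solution.}
Let $E^{\pm}_s$ be the space of bounded holomorphic maps from the polydisc of radius $s\le2r$ into $H^{\pm1}_h$. Every term of $R$ contains one or two factors $h\partial_X$. By Cauchy's estimates,
\[
\|RL^{-1}\|_{E^-_s\to E^-_{s-\gamma}}\le C_1h/\gamma\qquad(h\le\gamma<s),
\]
with $C_1\ge1$ independent of $s,\gamma,h$. Take $\gamma=2C_1h$ and $J=\lfloor r/2\gamma\rfloor$. Let $f$ be a polynomial in $p$, multiplied by the indicator function of $|z|<r$, and set
\[
v=L^{-1}\sum_{j=0}^{J-1}(-RL^{-1})^jf .
\]
Then $v=O(1)$ in $E^+_{3r/2}$, and
\begin{equation}\label{e:remainder}
f-P_hv=(-RL^{-1})^Jf=O(2^{-J})\quad\text{in }E^-_{3r/2}.
\end{equation}
In particular, $v$ and $h\partial v$ are bounded in $L^2$ of the real ball $|p|<r$.

\paragraph{Pairing with $u$.}
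Let $\chi$ be a cutoff supported in $|p|<r$ and equal to $1$ on $|p|\le r/2$. Since $\phi\le0$ on $\supp\chi u$, the function $w=\chi ue^{\omega\phi/h}$ is bounded in $L^2(\RR^n_X;H^1_h)$. Put $V=e^{\omega\phi/h}v$. Testing the equation for $u$ with $\chi V$ gives, for the bilinear pairing,
\[
\langle P_hv,w\rangle=-h^2\int a\,\partial V\cdot\partial(\chi u)=-h^2\int a\,\partial\chi\cdot(u\,\partial V-V\partial u).
\]
The last integrand is supported where $\phi\le-r^2/4$. Together with~\eqref{e:remainder}, this shows that
\[
I(\lambda)=\int\chi uf\,e^{\lambda\phi}\,dp
\]
is $O(e^{-\beta|\lambda|})$ on the ray $\lambda=\omega/h$, with $\beta>0$ independent of $f$.

The entire function $e^{\beta\lambda}I(\lambda)$ has exponential type, and is bounded on this ray and on the imaginary axis. These cut the right half-plane into two sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of theorem it is bounded for $\re\lambda\ge0$. By the Paley--Wiener theorem, the push-forward of the measure $\chi uf\,dp$ under $\phi$ is supported in $(-\infty,-\beta]$.

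Thus $\int\chi uf\,g(\phi)\,dp=0$ for all $g\in C_c(-\beta,\infty)$ and all polynomials $f$. Hence $\chi u=0$ on $\{\phi>-\beta\}$. This set is a neighborhood of $0$, which contradicts $0\in\supp u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:holmgren}]
Normalize $|N|=1$ and write $x=(y,z_0)$.

\paragraph{Part (a).}
Let $b(z)=a(y,z)$ on $I$, extended by $\diag(-1,1,\dots,1)$. Let $N^0$ be a unit covector with $N^0_t=0$. We claim that $(b,\omega N^0)$ is elliptic for $\omega=1$ or $\omega=i$, with bounds depending only on $N^0$ and the bounds of $m,\sigma$.

If $N^0=\pm e$, take $\omega=1$. Then $L_h=(h\partial_z\pm1)\,b_{zz}\,(h\partial_z\pm1)$ is a composition of uniform isomorphisms $H^1_h\to L^2\to L^2\to H^{-1}_h$. Otherwise $N^0=(0,\eta,\nu)$ with $\eta\ne0$, and we take $\omega=i$. Only the positive spatial block of $b$ contributes, so
\[
-\int (L_hv)\,\bar v\,dz\ \ge\ \kappa\int|\eta|^2|v|^2+|hv'+i\nu v|^2\,dz\ \ge\ \kappa_\eta\|v\|^2_{H^1_h}
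\]
for some $\kappa,\kappa_\eta>0$. The Lax--Milgram lemma proves the claim.

By openness, $(b,\omega N)$ is elliptic for all $N$ near $N^0$ and some unit $\omega$ with $\re\omega>0$. By Lemma~\ref{l:ray} and compactness, unit exterior normals avoid a fixed neighborhood of $\{N_t=0\}$.

\paragraph{Part (b).}
Let $b^0=a(x_1)$. Let $N^0$ lie in the compact set of unit covectors satisfying $\sigma(x_1)N_x\cdot N_x\ge(1+\eps)^2m(x_1)N_t^2$. Then $b^0N^0\cdot N^0>0$, so the roots $\mu_\pm$ of the quadratic $\mu\mapsto b^0(N^0+\mu e)\cdot(N^0+\mu e)$ are nonzero. Choose a unit $\omega$ with $\re\omega>0$ and $\re(\omega\mu_\pm)\ne0$. Then
\[
L_h(b^0,\omega N^0)=b^0_{zz}\,(h\partial_z-\omega\mu_+)(h\partial_z-\omega\mu_-)
\]
is uniformly invertible, by the Fourier transform. Let $b(z)$ equal $a(y,z)$ near $z_0$ and $b^0$ elsewhere. If $x$ is close to $x_1$, then $b$ is uniformly close to $b^0$. Openness, compactness and Lemma~\ref{l:ray} finish the proof.
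\end{proof}

The passage from normals to diamonds uses John's deformation argument~\cite{John}. Below, $\|\cdot\|$ is a norm on $\RR^n$ given by an inner product, and $\|\cdot\|_*$ is its dual.

\begin{lemma}\label{l:deform}
Let $u$ be defined on $D'=\{|t-t_1|+\|x-x_1\|<s\}$ and vanish near the axis $x=x_1$. If every exterior normal to $\supp u$ satisfies $\|N_x\|_*\le|N_t|$, then $u=0$.
\end{lemma}

\begin{proof}
Take $(t_1,x_1)=0$, and let $\psi_k=(t^2+\eps^2)^{1/2}+k\|x\|$. If $u\ne0$, the compact set $\{\psi_k\le s'\}$ meets $\supp u$ for some $\eps>0$, $s'<s$ and $k>1$. As $k\to\infty$ this set shrinks to a segment of the axis, so there is a largest such $k$. For that $k$, we have $\psi_k\ge s'$ on $\supp u$, with equality at a point off the axis. There $N=-d\psi_k$ is an exterior normal with $\|N_x\|_*=k>|N_t|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:uc} and~\ref{t:measurable}]
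Let $\bar\theta\ge0$ be admissible, and let $u$ be a solution on $\{|t|<\bar\theta(x)\}$. Let $\theta(x)$ be the largest $s\in[0,\bar\theta(x)]$ for which $(-s,s)\times\{x\}$ misses $\supp u$. This function is lower semicontinuous.

Suppose that over a ball in a chart we have $d(x,x')\le\|x-x'\|$, and that all exterior normals there satisfy $\|N_x\|_*\le|N_t|$. We claim that near the center of the ball,
\begin{equation}\label{e:lip}
\theta(x)\ge\theta(x')-\|x-x'\| .
\end{equation}
We may assume the right side is positive. Take $s<\theta(x')$ slightly larger than $\|x-x'\|$. For $|t_1|\le\theta(x')-s$, the diamond of size $s$ centered at $(t_1,x')$ lies in the domain of $u$, and its axis misses $\supp u$. By Lemma~\ref{l:deform}, $u$ vanishes on all these diamonds, which proves~\eqref{e:lip}.

By Proposition~\ref{p:holmgren}(a), the claim applies in every analytic chart, with $\|\cdot\|$ a large multiple of the Euclidean norm. So $\theta$ is locally Lipschitz there, with a constant independent of $u$ and $\bar\theta$. Taking $\bar\theta\equiv T_0$ and covering $\overline B$ by finitely many charts proves Theorem~\ref{t:measurable}.

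For Theorem~\ref{t:uc}, take $\bar\theta=(T-d(\cdot,x_0))_+$, so that $\theta(x_0)=T$. At a point $x_1$ of continuity, Proposition~\ref{p:holmgren}(b) lets us apply~\eqref{e:lip} with
\[
\|v\|^2=(1+\eps)^2\,m(x_1)\,\sigma(x_1)^{-1}v\cdot v
\]
for every $\eps>0$. Almost every point of a Riemann integrable chart is such a point. Hence $\sigma\nabla\theta\cdot\nabla\theta\le m$ almost everywhere.

Almost every line parallel to a coordinate axis misses $S$. So $\theta$ agrees off $S$ with a globally Lipschitz, admissible function $\tilde\theta$. Lower semicontinuity gives $\tilde\theta(x_0)\ge T$, and the definition of $d$ then gives $\tilde\theta\ge T-d(\cdot,x_0)$. Thus $u=0$ almost everywhere on $D(x_0,T)$.
\end{proof}

\section{Recovering the medium}\label{s:inverse}

The uniqueness theorem is stated in~\sref{s:unique}. In~\sref{s:classes} we reduce it to a question about separating points. Proofs follow in~\sref{s:inverse-proofs}.

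\subsection{Uniqueness in optimal time}\label{s:unique}

Let $(m_j,\sigma_j)$, $j=1,2$, be two media that agree on a nonempty open set $O$. We say that they have \emph{the same data up to time $2T$} if
\begin{equation}\label{e:data}
W_1(t)f=W_2(t)f\ \text{ on }O,\qquad f\in C_c^\infty(O),\quad 0\le t\le 2T.
\end{equation}
Only Cauchy data $(f,0)$ supported in $O$ are used. Write $M_j=\{x:d_j(x,O)<T\}$.

\begin{theorem}\label{t:inverse}
Suppose each medium is layered or continuous, and has the diamond property. If~\eqref{e:data} holds, there is a locally bi-Lipschitz homeomorphism $\Psi\colon M_1\to M_2$, equal to the identity on $O$, that pushes $(m_1,\sigma_1)$ forward to $(m_2,\sigma_2)$. If both media are isotropic, then $\Psi$ is the identity.
\end{theorem}

Analyticity is not needed for this theorem. Combining it with Theorem~\ref{t:uc} gives our main result.

\begin{corollary}\label{c:main}
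If two analytically layered isotropic media have the same data up to time $2T$, then $M_1=M_2$, and their wave speeds and densities agree almost everywhere on this set. For anisotropic media the same holds up to a change of variables fixing $O$.
\end{corollary}

The two media need not have the same layers. The time is optimal, since by finite speed of propagation the data do not depend on the medium beyond travel time $T$ from $O$.

\subsection{Indistinguishable points}\label{s:classes}

For an open set $V$, write $V^r=\{x:d(x,V)<r\}$. The diamond property enters only through the usual controllability statement.

\begin{lemma}\label{l:control}
In a medium with the diamond property, the functions $W(t)f$ with $f\in L^2(V)$ and $|t|<r$ span a dense subspace of $L^2(V^r)$.
\end{lemma}

Since $2W(t)W(s)=W(t+s)+W(t-s)$, the data determine the inner products $\langle W(t)f,W(s)f'\rangle$ for $f,f'\in L^2(O)$ and $|t|,|s|<T$. This is the Blagovestchenskii identity. Hence
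\[
U\colon W_1(t)f\mapsto W_2(t)f
\]
extends to a unitary map $L^2(M_1,m_1\,dx)\to L^2(M_2,m_2\,dx)$. It is the identity on $L^2(O)$. The same product formula gives
\begin{equation}\label{e:intertwine}
UW_1(t)g=W_2(t)Ug\qquad\text{for }g\in L^2(O^r),\ \ r+|t|\le T,
\end{equation}
where $O^r$ is taken in the first medium.

We must show that $U$ comes from a map of points. Let $M$ be the disjoint union of $M_1$ and $M_2$. For $E\subset M$, let $d(\cdot,E)$ mean $d_j(\cdot,E\cap M_j)$ on $M_j$. A subset of $O$ is regarded as lying in both copies. Let $\cF$ be the set of bounded continuous real functions $f=(f_1,f_2)$ on $M$ such that $Uf_1=f_2U$ as operators. It is a uniformly closed algebra, a two-medium version of the algebra of eikonals in~\cite{BD}.

Say that $x,x'\in M$ are \emph{indistinguishable}, written $x\sim x'$, if $f(x)=f(x')$ for all $f\in\cF$. Let $[x]$ be the class of $x$.

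\begin{lemma}\label{l:equidistant}
Each class $[w]$ is compact and meets both $M_1$ and $M_2$. For $0<s<T-d(w,O)$, the function $\min(d(\cdot,[w]),s)$ belongs to $\cF$.
\end{lemma}

Thus the classes are locally equidistant:
\begin{equation}\label{e:equi}
x\sim x'\ \text{ and }\ d(x,[w])<T-d(w,O)\quad\Longrightarrow\quad d(x,[w])=d(x',[w]).
\end{equation}

\begin{proposition}\label{p:points}
Under the hypotheses of Theorem~\ref{t:inverse}, each class contains exactly one point of $M_1$ and one point of $M_2$.
\end{proposition}

\subsection{Proofs}\label{s:inverse-proofs}

\begin{proof}[Proof of Lemma~\ref{l:control}]
The span lies in $L^2(V^r)$ by finite speed of propagation. If $g$ is orthogonal to it, the finite-energy solution $u(t)=\int_0^tW(s)g\,ds$ vanishes on $(-r,r)\times V$. It therefore vanishes on $D(x,r)$ for every $x\in V$. So $g=\partial_tu(0)$ vanishes on $V^r$.
\end{proof}

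\begin{proof}[Proof of Lemma~\ref{l:equidistant}]
Call an open set $Q\subset M$ \emph{matched} if $UL^2(Q\cap M_1)=L^2(Q\cap M_2)$. By the spectral theorem, a bounded continuous real $f$ belongs to $\cF$ exactly when all the sets $\{f<s\}$ are matched. By Lemma~\ref{l:control} and~\eqref{e:intertwine}, if $Q\subset O^r$ is matched, so is $Q^s$ for $s\le T-r$. In that case $\min(d(\cdot,Q),s)\in\cF$. In the same way, $\min(d(\cdot,V),T)\in\cF$ for every open $V\subset O$.

Put $r=T-s$, and choose a bounded open $V\subset O$ with $d(w,V)<r$. By the Lindel\"of property, $[w]$ is the common zero set of countably many $f_k\in\cF$. We include $\min(d(\cdot,V),T)-d(w,V)$ among them. For small enough $c_k>0$, the sum $f=\sum c_kf_k^2$ lies in $\cF$ and has zero set $[w]$.

For small $\eps$, the sets $Q_\eps=\{f<\eps\}$ are matched and relatively compact in $O^r$. Being matched, open and nonempty, they meet both $M_1$ and $M_2$. Their closures decrease to $[w]$, so $[w]$ is compact and meets both. Finally, $\min(d(\cdot,Q_\eps),s)\in\cF$ converges uniformly to $\min(d(\cdot,[w]),s)$.
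\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:points}]
By symmetry it suffices to work in $M_1$, and we intersect all classes with $M_1$. Let $\delta(x)$ be the travel time diameter of $[x]$. If $x$ and $w$ are close, then by~\eqref{e:equi} every point of $[x]$ is within $d(x,w)$ of $[w]$. So, locally,
\[
|\delta(x)-\delta(w)|\le2d(x,w).
\]
Let $Z$ be the interior of $\{\delta=0\}$. Since $C_c(O)\subset\cF$, we have $O\subset Z$.

\paragraph{Nearly Euclidean regions.}
Let $R$ be a large absolute constant. Let $G$ be the open set of points having a chart in which $d$ agrees with Euclidean distance up to a factor $1\pm R^{-2}$. Any point at which the coefficients are continuous, in some chart, belongs to $G$ after a linear change of variables. We claim that $Z\cap G$ is closed in $G$.

If not, then in one such chart there is a ball $B\subset Z$ with a point $x_0\in\partial B\setminus Z$. Let $B(o,\rho)$ be a smaller ball, internally tangent to $B$ at $x_0$. For small $\tau>0$, choose $x$ to maximize
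\[
\delta(x)\,(\rho+\tau-|x-o|)\qquad\text{over }|x-o|\le\rho+\tau .
\]
The maximum is positive because $x_0\notin Z$. Hence $x\notin B$, so $x\to x_0$ and $\delta_0:=\delta(x)\to0$ as $\tau\to0$. Maximality gives $\delta(w)\le\delta_0$ whenever $|w-o|\le|x-o|$.

Choose $x'\sim x$ with $d(x,x')\ge\delta_0/2$. One of the vectors $\pm(x'-x)$ makes an angle of at most $\pi/2$ with $o-x$; let $v$ be the unit bisector of that angle. Then $|v\cdot(x'-x)|\ge\delta_0/3$. For small $\tau$, the point $w=x+R\delta_0v$ satisfies $|w-o|\le|x-o|$, so $[w]$ has diameter at most $\delta_0$. For every $w'\in[w]$,
\[
d(x,w')-d(x',w')=|w'-x|-|w'-x'|+O(\delta_0/R)=v\cdot(x'-x)+O(\delta_0/R),
\]
with absolute constants. For large $R$ this has a fixed sign and is bounded away from zero. Thus $d(x,[w])\ne d(x',[w])$, contradicting~\eqref{e:equi}.

\paragraph{Crossing the layers.}
Take a layer chart $Y\times I$ that is relatively compact in $M_1$, and work near its center. We claim there is an $r_0>0$ such that, if a leaf $\Sigma=Y\times\{z_1\}$ lies in $Z$, then $\delta(y,z)=0$ for $|z-z_1|<r_0$. The constants below do not depend on $z_1$, and we translate so that $z_1=0$.

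For nearby points $p,p'$ and a small horizontal vector $k\in\RR^{n-1}\times\{0\}$,
\begin{equation}\label{e:translate}
d(p+k,p'+k)\le(1+C|k|)\,d(p,p').
\end{equation}
Indeed, let $\ell$ be the left side. The admissible function $(\ell-d(\cdot,p+k))_+$ is supported in the chart. Since the coefficients are Lipschitz in $y$, it remains admissible after translation by $-k$ and division by $1+C|k|$. This proves~\eqref{e:translate}. It follows that $d(\cdot,\Sigma)$ is Lipschitz along the leaf of depth $z$, with constant $C|z|$.

Let $x=(y,z)\sim x'$, with $z\neq0$ small. As $\delta(x)\le C|z|$, the point $x'=(y',z')$ lies in the chart, within $C|z|$ of $x$. Points of $Z$ are their own classes, so~\eqref{e:equi} gives
\begin{equation}\label{e:same}
d(x,w)=d(x',w)\qquad\text{for all }w\in Z\text{ within a fixed distance of }x.
\end{equation}
In particular $d(x,\Sigma)=d(x',\Sigma)$. The points $x,x'$ lie on the same side of $\Sigma$. Otherwise, take $w\in Z$ just before the end of a shortest path from $x$ to $\Sigma$; then $d(x,w)<d(x',\Sigma)\le d(x',w)$. So we may assume $0<z\le z'$.

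Put $k=(y'-y,0)$. A shortest path from $x'$ to $\Sigma$ reaches depth $z$ at some point $p$, after a length $\ell$. Both $|x'-(x+k)|$ and $|p-(x+k)|$ are at most $|x'-p|\le C\ell$. Therefore
\[
d(x,\Sigma)=d(x',\Sigma)=\ell+d(p,\Sigma)\ge\ell+d(x,\Sigma)-Cz(|k|+\ell).
\]
For small $z$ this gives $\ell\le Cz|k|$, and hence $|x'-(x+k)|\le Cz|k|$. It remains to show that $k=0$.

Let $\Lambda$ be a large constant. For $w\in\Sigma$ within $\Lambda z$ of $(y,0)$, equations~\eqref{e:same} and~\eqref{e:translate} give
\[
d(x,w+k)=d(x',w+k)\le d(x+k,w+k)+Cz|k|\le d(x,w)+C\Lambda z|k| .
\]
If $k\ne0$, start from $w=(y,0)$ and take steps $k$ until the distance from $(y,0)$ exceeds $\Lambda z$. Since $|k|\le Cz$, this takes at most $C\Lambda z/|k|$ steps. We obtain $C^{-1}\Lambda z\le Cz+C\Lambda^2z^2$. This is false if $\Lambda$ is fixed large and $z$ is then small. The claim follows.

\paragraph{Conclusion.}
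We show that $Z$ is relatively closed in $M_1\setminus S$. For a continuous medium this is the first step, with $S=\emptyset$. For a layered medium, let $x_0\in M_1\setminus S$ lie in $\overline Z$, and take a Riemann integrable chart centered at $x_0$. The open set $Z$ meets leaves of continuity arbitrarily close to $x_0$. Each such leaf is a connected subset of $G$, so it lies in $Z$ by the first step. The second step then gives $x_0\in Z$.

Every component of $M_1$ meets $O$, since shortest paths to $O$ stay in $M_1$. Each component remains connected after the removal of $S$, which has zero $(n-1)$-dimensional measure. Hence $\delta=0$ on $M_1\setminus S$, and by continuity on $M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inverse}]
By Proposition~\ref{p:points}, the classes are the pairs $\{x,\Psi(x)\}$ for a bijection $\Psi\colon M_1\to M_2$. It fixes $O$, because $C_c(O)\subset\cF$. By Lemma~\ref{l:equidistant}, $\Psi$ and its inverse preserve small travel times. So $\Psi$ is a locally bi-Lipschitz homeomorphism. Use it to identify $M_1$ with $M_2$, pushing the first medium forward.

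The functions $(s-d(\cdot,w))_+$, for small $s$, lie in $\cF$ and separate points. By the Stone--Weierstrass theorem, $U$ commutes with multiplication by every function in $C_0(M_2)$. It is therefore multiplication by a function $\alpha$, and unitarity gives $|\alpha|^2m_2=m_1$.

For compactly supported $f$, the integral $\int m\,W(t)f\,dx$ does not depend on $t$. By Lemma~\ref{l:control}, applied to bounded subsets of $O$, we get $\int m_1g=\int m_2\,Ug$ for all compactly supported $g$. Thus $\alpha m_2=m_1$. It follows that $\alpha=1$ and $m_1=m_2$.

For Lipschitz $g$ of compact support,
\[
\int\sigma_j\nabla g\cdot\nabla\bar g\,dx=\lim_{t\to0}\,2t^{-2}\,\langle g-W_j(t)g,\,g\rangle ,
\]
and the right side is independent of $j$ by~\eqref{e:intertwine}. Taking $g=e^{i\lambda\xi\cdot x}\chi(x)$ and letting $\lambda\to\infty$ gives $\sigma_1=\sigma_2$.

Finally, if both media are isotropic, $D\Psi\,D\Psi^{\mathsf T}$ is scalar almost everywhere. Then $\Psi$ is $1$-quasiconformal. Such a map is holomorphic or antiholomorphic when $n=2$, and M\"obius when $n\ge3$~\cite{Gehring}; in particular it is real-analytic. It fixes $O$, and every component of $M_1$ meets $O$, so it is the identity.
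\end{proof}

\section{Connecting layered media to scattering control}\label{s:sc}

In this section $m=c^{-2}$ and $\sigma=I$. Theorem~\ref{t:uc} supplies the unique continuation hypothesis of~\cite[\S2.1.1]{SC} for every analytically layered speed. (The solutions considered there become $H^1_{\rm loc}$ after mollification in time.) The exact theory of scattering control therefore extends to these speeds, under that paper's convention that the depth regions are Lipschitz.

\subsection{Reconstruction and measurable profiles}

For this equation harmonic functions are stationary waves, whatever $c$ is. Their use goes back to Belishev~\cite{B97}, and the form below to Pestov, Bolgova and Kazarina~\cite{PBK}. If $\psi$ is harmonic on $\RR^n$ and $f$ has compact support, then
\begin{equation}\label{e:harmonic}
\int c^{-2}\,(W(t)f)\,\bar\psi\,dx=\int c^{-2}f\,\bar\psi\,dx .
\end{equation}
Indeed, the left side is even in $t$ and has zero second derivative. Suppose $O$ is bounded and $c$ is analytically layered. Then Lemma~\ref{l:control} gives
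\[
\int_{O^T}c^{-2}|\psi|^2\,dx=\sup_g\big(2\re\langle g,\psi\rangle-\|g\|^2\big),
\]
where $g$ runs over finite sums $\sum W(t_k)f_k$ with $f_k\in L^2(O)$ and $|t_k|<T$. The right side is computed from the data. Every $e^{i\xi\cdot x}$ is a product of two harmonic exponentials~\cite{Calderon}, so polarization yields the Fourier transform of $c^{-2}\mathbf 1_{O^T}$.

With full exterior data, the same idea removes Riemann integrability, and removes every structural assumption on the competing speed.

\begin{theorem}\label{t:one-sided}
Let $\Omega$ be a bounded open set and $O=\RR^n\setminus\overline\Omega$. Let $c_1$ be a speed whose analytic layer charts cover $\RR^n$; its dependence on $z$ need only be measurable. There is a $T_0$ with the following property. If $c_2,c_2^{-1}\in L^\infty(\RR^n)$, $c_2=c_1$ on $O$, and~\eqref{e:data} holds for some $T>T_0$, then $c_1=c_2$.
\end{theorem}

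\begin{proof}
Let $\mathcal R_j(r)$ be the closed span of the $W_j(t)f$ with $f\in L^2(O)$ and $|t|<r$. By Theorem~\ref{t:measurable} and the argument of Lemma~\ref{l:control}, $\mathcal R_1(T_0)=L^2(\RR^n)$ for some $T_0$. As before, $U$ maps $\mathcal R_1(r)$ isometrically onto $\mathcal R_2(r)$ for $r\le T$. Hence $\mathcal R_2(T)=\mathcal R_2(T_0)$.

This space is therefore invariant under $W_2(t)$ for small $t$, and so for all $t$, since $W(2t)=2W(t)^2-I$. Its orthogonal complement reduces $A_2$ and consists of functions supported in $\overline\Omega$. By Rellich's theorem, $A_2$ has compact resolvent on this complement. If the complement were nonzero, it would contain a nonzero compactly supported solution of $\Delta v+\lambda c_2^{-2}v=0$. Unique continuation for the Laplacian with a bounded potential~\cite[\S17.2]{H3} excludes this. So $U$ is onto $L^2(\RR^n)$.

By~\eqref{e:harmonic} and~\eqref{e:data}, the integral $\int_{\overline\Omega}c_j^{-2}(W_j(t)f)\bar\psi\,dx$ does not depend on $j$, for $f\in C_c^\infty(O)$ and $|t|<T$. Thus $U$ fixes $\mathbf 1_{\overline\Omega}\psi$ for every harmonic $\psi$. Unitarity gives $\int(c_1^{-2}-c_2^{-2})\,\psi\,\overline{\psi'}\,dx=0$ for all harmonic $\psi,\psi'$. Hence the Fourier transform of $c_1^{-2}-c_2^{-2}$ vanishes.
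\end{proof}

\subsection{Remaining questions}\label{s:open}

We have not proved or disproved finite-time uniqueness when both speeds are arbitrary bounded measurable functions. We also do not know whether Theorem~\ref{t:uc} holds for all measurable profiles: Theorem~\ref{t:measurable} gives continuation at a positive speed, but not at the sharp one. Finally, our results give no stability estimate.

\end{document}
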